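\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\field}{\Bbbk}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bet}{{\boldsymbol{\eta}}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\cG}{\tilde{G}}
\newcommand{\tA}{\tilde{A}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

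\title[Standard monomials on a complete symmetric variety]
{A short proof of the standard monomial theorem for complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete symmetric variety, Picard group, Cox ring, standard monomial theory}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiriv\`\i\ and Maffei on the standard
monomial basis and the quadratic straightening relations for the ring of sections
of a complete symmetric variety $X$. The Picard group is read off from the poles
of the coordinates of the big cell, and the basis from initial forms along the
closed orbit. No case analysis is needed, and the decomposition of the spaces of
sections into irreducible modules is a corollary rather than an ingredient.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the standard monomial theorem of Chiriv\`\i\ and
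Maffei (Theorem 3.3 in \cite{CM}). The proof starts from the construction of a
complete symmetric variety and from Littelmann's basis on a flag variety. It
assumes no description of the Picard group of the variety or of the sections of
its line bundles.

Let $\si$ be an involution of an adjoint semisimple group $G$, with fixed subgroup
$H$. The completion $X$ of $G/H$ built by De Concini and Procesi \cite{CP} is
smooth and projective. Its boundary divisors $S_1,\ldots,S_\ell$, with equations
$s_1,\ldots,s_\ell$, meet transversally in a flag variety $Y\simeq G/P$. Lift to
$X$ Littelmann's sections $p_\pi$ on $Y$, for the weights that generate the
dominant part of $\Pic(X)$, and call the lifts $x_\pi$. The theorem says that
$$
A(X)=\bigoplus_{\lb\in\Pic(X)}H^0(X,\lb)
$$
has as a basis the products of a monomial in the $s_i$ with a standard monomial in
the $x_\pi$, that the straightening relations are those of $Y$ up to terms of
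higher order in the $s_i$, and that the quadratic ones generate all relations.

The proof in \cite{CM} has two long preliminaries. One is the description of the
dominant part of $\Pic(X)$, which uses the results of De Concini and Springer
\cite{CS}, Helgason's criterion, the restricted root system and an inspection of
Satake diagrams. The other is the decomposition of $H^0(X,\lb)$ into irreducible
modules, taken from \cite{CP}. Two inductions and a dimension count follow. Later
Brion \cite{B} found the module structure and a presentation of $A(X)$ for every
wonderful variety, and Bravi, Chiriv\`\i, Gandini and Maffei \cite{BCGM} extended
the standard monomial theory to that generality, again starting from the
decomposition. In these two papers the generators are indexed by the colors of $X$.
To recover the statement of \cite{CM} one must know in addition that the colors
restrict to independent weights on $Y$ and generate all dominant classes. This is
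false for a general wonderful variety, for instance for
$\mathbb{P}^1\times\mathbb{P}^1$ under $\mathrm{SL}_2$.

We replace both preliminaries by one observation. Let $\tau$ be the equation of a
color and let $\al$ be a simple root. The logarithmic derivative $(e_\al\tau)/\tau$
is a function of weight $\al$ on the big cell of $X$. Up to scalars there is at
most one such function, because the weights normal to $Y$ are sums of two positive
roots. So when this function is not zero, the color is determined by $\al$: it is
the set of poles. Hence the weights of the colors have disjoint supports, and this
gives all that is needed about $\Pic(X)$. After that, it is enough to notice that
the initial forms along $Y$ of the standard monomials are a basis of the space in
which all initial forms lie. Independence and spanning come together, without a
separate proof of generation or a dimension count.

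The results are known, and so are the remaining tools. The disjointness of the
supports also follows from \cite{CS}, or from Luna's description of the colors
moved by a simple root (Section 1.4 in \cite{Lu}); we have not seen the argument
above used for it. Filtrations by order of vanishing go back to \cite{CP}. The one
we use is that of Brion and Polo (Theorem 7 in \cite{BP}), and it was combined with
standard monomials by Appel \cite{A}. These two papers are the closest to our proof
of the basis statement. They concern subvarieties of group completions, and they
rely on the known Picard group and on Frobenius splitting. Lemma \ref{lkostant} and
its proof are due to Kostant, and the idea of lifting the quadratic relations from
$Y$ is in \cite{CM} and \cite{B}.

Section \ref{sbackground} recalls the construction of $X$, and Section
\ref{spicard} treats the Picard group. In Section \ref{ssmt} we recall Littelmann's
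basis, prove the theorem and draw some consequences.

\section{Background on Complete Symmetric Varieties}\label{sbackground}

Here we fix the notation and state the facts about $X$ that we take from the
literature. As in \cite{CM}, the field $\field$ is algebraically closed of
characteristic zero.

Choose a $\si$ stable maximal torus $T$ of $G$ for which the dimension $\ell$ of
$\{t\in T\mid\si(t)=t^{-1}\}$ is as large as possible. Let $\Phi$ be the root system
and $\La$ the weight lattice. The positive roots $\Phi^+$ can be chosen so that
$\si$ sends each element of $\Phi_1^+\doteq\{\be\in\Phi^+\mid\si(\be)\neq\be\}$ to a
negative root. Let $\De$ be the set of simple roots, $\La^+$ the set of dominant
weights, and $B$, $B^-$ the Borel subgroups given by $\Phi^+$, $-\Phi^+$. For
$\al\in\De$ fix a root vector $e_\al$. The \emph{height} of a weight is the sum of
its coordinates in the basis $\De$.

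As $\al$ runs over $\De\cap\Phi_1^+$, the weight $\al-\si(\al)$ takes $\ell$ values
$\tal_1,\ldots,\tal_\ell$. Each of them is a sum of two positive roots, so
\begin{equation}\label{eheight}
\tal_i\ \text{has height at least }2.
\end{equation}
The next proposition is the outcome of the construction of $X$.

\begin{proposition}\label{pstructure}\emph{(Section 2 and Theorem 3.1 in \cite{CP})}\\
\emph{1)} $X$ is an irreducible smooth projective $G$ variety, and the complement of
$G/H$ is a union of smooth prime divisors $S_1,\ldots,S_\ell$ with normal crossings.\\
\emph{2)} $Y\doteq S_1\cap\cdots\cap S_\ell$ is the only closed orbit, and
$Y\simeq G/P$ with $P\supset B$.\\
\emph{3)} $X$ contains a $B^-$ stable open set $X_0$, the big cell, which is an affine
space with coordinates $u_\be$ $(\be\in\Phi_1^+)$ and $y_1,\ldots,y_\ell$. These are
$T$ eigenfunctions of weights $\be$ and $\tal_1,\ldots,\tal_\ell$ respectively, and
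$S_i\cap X_0=\{y_i=0\}$.
\end{proposition}

We also need two general facts. Let $\cG$ be the simply connected cover of $G$. Every
line bundle on $X$ or on $Y$ has a unique $\cG$ linearization (Section 2.4 in
\cite{KKLV}). The group $\Pic(Y)$ is a sublattice of $\La$ and, by the Borel--Weil
theorem, the line bundle $\lb_\mu$ of weight $\mu$ has no nonzero section on $Y$
unless $\mu$ is dominant. In that case $H^0(Y,\lb_\mu)$ is the irreducible module
$V_\mu^*$ of lowest weight $-\mu$.

\section{The Big Cell and the Picard Group}\label{spicard}

In this section we describe $\Pic(X)$ by means of the irreducible components
$D_1,\ldots,D_r$ of $X\setminus X_0$, the \emph{colors} of $X$. Since $X_0$ is an
affine space, they are divisors and their classes generate $\Pic(X)$.

Let $\tau_j$ be the canonical section of $\cO(D_j)$ and let $\theta_j\in\La$ be the
weight of $\cO(D_j)|_Y$. The divisor $D_j$ is $B^-$ stable, hence so is the line
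$\field\tau_j$. Moreover $\tau_j|_Y\neq0$, because $X_0$ meets $Y$. Therefore
$\theta_j$ is dominant and $\tau_j|_Y$ is a lowest weight vector of $V_{\theta_j}^*$.

\begin{lemma}\label{lsupport}
The weights $\theta_j$ are nonzero, and for each $\al\in\De$ there is at most one $j$
such that $\langle\theta_j,\al^\vee\rangle\neq0$.
\end{lemma}

\begin{proof}
By Borel's theorem $D_j$ contains a point fixed by $B^-$. The $G$ orbit of this point
is complete, so it is $Y$. Thus the nonzero section $\tau_j|_Y$ vanishes somewhere,
and $\theta_j\neq0$.

Suppose that $\langle\theta_j,\al^\vee\rangle\neq0$. Then $e_\al\tau_j\neq0$, as we
see by restricting to $Y$. So $f\doteq(e_\al\tau_j)/\tau_j$ is a nonzero rational
function of weight $\al$, regular outside $D_j$. It is not constant, hence its set of
poles is exactly $D_j$. On the other hand all the coordinates of $X_0$ have weights
of height at least $1$, and by \eqref{eheight} the only possible monomial of weight
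$\al$ in them is $u_\al$. So $f$ is a scalar multiple of $u_\al$, and $D_j$ is the set
of poles of $u_\al$. This determines $j$.
\end{proof}

\begin{proposition}\label{ppic}
\emph{1)} Restriction to $Y$ identifies $\Pic(X)$ with a sublattice of $\La$ having
$\theta_1,\ldots,\theta_r$ as a basis, and
$\Pic^+(X)\doteq\Pic(X)\cap\La^+=\N\theta_1+\cdots+\N\theta_r$.\\
\emph{2)} The restriction $H^0(X,\cO(D_j))\rightarrow H^0(Y,\lb_{\theta_j})$ is
surjective.\\
\emph{3)} The canonical section $s_i$ of $\cO(S_i)$ is $\cG$ invariant, and the class
of $S_i$ is $\tal_i$.
\end{proposition}

\begin{proof}
1) The class of $\sum a_jD_j$ restricts to $\sum a_j\theta_j$. By Lemma \ref{lsupport}
this weight is zero only if all $a_j=0$, and it is dominant if and only if all
$a_j\geq0$.

2) The image is a nonzero submodule of an irreducible module.

3) The line $\field s_i$ is stable under $\cG$, which has no nontrivial character. If
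$S_i$ is equivalent to $\sum a_jD_j$, then $s_i/\prod\tau_j^{a_j}$ is an equation of
$S_i\cap X_0$ of weight $\sum a_j\theta_j$. It is a scalar multiple of $y_i$, whose
weight is $\tal_i$.
\end{proof}

A free commutative monoid has only one basis, so the $\theta_j$ are the weights
denoted in the same way in \cite{CM}. For $\la=\sum a_j\theta_j\in\Pic(X)$ we put
$\lb_\la\doteq\cO(\sum a_jD_j)$, and we use the same symbol for its restrictions.
This choice fixes the products in the graded rings
$$
A(X)=\bigoplus_{\la\in\Pic(X)}H^0(X,\lb_\la),\qquad
\tA(Y)\doteq\bigoplus_{\la\in\Pic(X)}H^0(Y,\lb_\la).
$$

\section{The Standard Monomials and Their Relations}\label{ssmt}

We first recall the theory on the flag variety $Y$, in terms of which the theorem is
stated. Let $\B_j$ be the set of Lakshmibai--Seshadri paths of shape $\theta_j$ and
let $\B\doteq\B_1\sqcup\cdots\sqcup\B_r$. To each $\pi\in\B_j$ Littelmann \cite{L2}
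attaches a section $p_\pi\in H^0(Y,\lb_{\theta_j})$. A \emph{formal monomial} is a
sequence $\bpi=(\pi_1,\ldots,\pi_m)$ with $m\geq0$, $\pi_k\in\B_{h_k}$ and
$h_1\leq\cdots\leq h_m$. Its \emph{shape} is $\theta_{h_1}+\cdots+\theta_{h_m}$, and
we write $p_\bpi\doteq p_{\pi_1}\cdots p_{\pi_m}$. It is \emph{standard} if the
concatenation $\pi_1*\cdots*\pi_m$ is obtained by root operators from the
concatenation of the straight paths $t\mapsto t\theta_{h_k}$; this always holds when
$m\leq1$.

\begin{proposition}\label{plittelmann}\emph{(\cite{L2}, with Theorem 10.1 in \cite{L1})}
Let $\mu\in\N\theta_1+\cdots+\N\theta_r$. The sections $p_\bpi$, indexed by the
standard formal monomials of shape $\mu$, form a basis of $H^0(Y,\lb_\mu)$.
\end{proposition}

So every formal monomial $\bpi$ has a unique \emph{Littelmann relation}
$p_\bpi=\sum_\bet c_{\bpi,\bet}\,p_\bet$ with $\bet$ standard. Let $\leq$ be any order
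on formal monomials for which these relations are triangular:
\begin{equation}\label{eorder}
c_{\bpi,\bet}\neq0\ \Longrightarrow\ \bpi\leq\bet.
\end{equation}
In \cite{CM} the order is a lexicographic comparison of words in the Weyl group, and
triangularity is quoted from the theory of $G/P$ (see \cite{LLM} and Section 3 in
\cite{BCGM}).\footnote{In the arXiv version of \cite{CM} the inequality points in
opposite directions in Proposition 3.1 and in Theorem 3.3. The two must be read in
the same way, since the theorem says that the lowest terms of a relation form a
Littelmann relation. We write the inequality as in the theorem.}
No other property of the order will be used.

The following lemma is Kostant's theorem on Cartan products (see \cite{LT}, and
Proposition 2 in \cite{KR}). We include its short proof.

\begin{lemma}\label{lkostant}
The ideal of relations among the elements $p_\pi$, $\pi\in\B$, of $\tA(Y)$ is
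generated by the Littelmann relations of the non standard monomials of degree two.
\end{lemma}

\begin{proof}
The ideal is graded by $\Pic(X)$, and the $\theta_j$ are independent. So a homogeneous
relation comes from an element of the kernel $K$ of a product map
$$
V_{\la_1}^*\otimes\cdots\otimes V_{\la_m}^*\longrightarrow V_\la^*,\qquad
\la_k\in\{\theta_1,\ldots,\theta_r\},\quad\la=\la_1+\cdots+\la_m.
$$
This map is nonzero, so $K$ is a sum of modules $V_\mu^*$ with $\mu<\la$. The Casimir
operator $C$ acts on $V_\mu^*$ by $c(\mu)=(\mu,\mu+2\rho)$, where $2\rho$ is the sum
of the positive roots, and $c(\mu)<c(\la)$ for dominant $\mu<\la$. Hence $K$ is the
image of $C-c(\la)$. If $C_{ab}$ is the Casimir operator for the diagonal action on
the factors $a$ and $b$, then
$$
C-c(\la)=\sum_{a<b}\bigl(C_{ab}-c(\la_a+\la_b)\bigr).
$$
Indeed both sides equal $2\sum_{a<b}\bigl(\sum_\xi\xi^{(a)}\xi^{(b)}-(\la_a,\la_b)\bigr)$,
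where $\xi$ runs over an orthonormal basis of the Lie algebra and $\xi^{(a)}$ is its
action on the factor $a$. By the case $m=2$, the image of the summand $(a,b)$ is the
kernel of $V_{\la_a}^*\otimes V_{\la_b}^*\rightarrow V_{\la_a+\la_b}^*$ tensored with
the other factors. So the ideal is generated in degree two. Finally, modulo the
Littelmann relations in the statement, a quadratic relation involves only standard
monomials, and then it is zero by Proposition \ref{plittelmann}.
\end{proof}

We pass to $X$. For each $\pi\in\B_j$ choose any $x_\pi\in H^0(X,\lb_{\theta_j})$ with
$x_\pi|_Y=p_\pi$, as Proposition \ref{ppic} allows. Let $\A$ be the polynomial ring in
the symbols $s_1,\ldots,s_\ell$ and $x_\pi$, $\pi\in\B$, and let $I$ be the kernel of
the natural map $\A\rightarrow A(X)$. For $\bn\in\N^\ell$ put
$$
s^\bn\doteq\prod s_i^{n_i},\qquad|\bn|\doteq\sum n_i,\qquad\bn\tal\doteq\sum n_i\tal_i.
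$$
Each monomial of $\A$ can be written as $x=s^\bn x_\bpi$, where $\bpi$ is a formal
monomial and $x_\bpi\doteq x_{\pi_1}\cdots x_{\pi_m}$. Its \emph{order of vanishing}
is $v(x)\doteq\bn$, and we set $\overline{x}\doteq p_\bpi$. Its \emph{shape} is the
sum of $\bn\tal$ and the shape of $\bpi$; this grades $\A$ by $\Pic(X)$. The monomial
is \emph{standard} if $\bpi$ can be taken standard. Such a $\bpi$ is unique by
Proposition \ref{plittelmann}, and we always use it. Let $\M$ be the set of standard
monomials and $\M_\la$ the subset of those of shape $\la$. For monomials of equal
shape we write $s^\bn x_\bpi\leq s^{\bn'}x_\bet$ if either $\bn<\bn'$ in the
componentwise order, or $\bn=\bn'$ and $\bpi\leq\bet$.

\begin{theorem}\label{tsmt}\emph{(Theorem 3.3 in \cite{CM})}\\
\emph{1)} For every $\la\in\Pic(X)$, the monomials in $\M_\la$ form a basis of
$H^0(X,\lb_\la)$. In particular $A(X)=\A/I$.\\
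\emph{2)} Let $x=x_1\cdots x_t$ with $x_1,\ldots,x_t\in\M$, and let
$x=\sum_{z\in\M}a_zz$ be its expansion in $A(X)$. Then $x\leq z$ whenever $a_z\neq0$,
and
$$
\overline{x}_1\cdots\overline{x}_t=\sum_{v(z)=v(x)}a_z\overline{z}
$$
is a Littelmann relation.\\
\emph{3)} The expansions of the non standard monomials $x_{\pi_1}x_{\pi_2}$, with
$\pi_1,\pi_2\in\B$, generate $I$.
\end{theorem}

\begin{proof}
1) Let $\cI$ be the ideal sheaf of $Y$, and let $F^d\doteq H^0(X,\cI^d\lb_\la)$ be the
space of sections vanishing to order at least $d$ along $Y$. A nonzero section
vanishes to finite order and $F^0$ is finite dimensional, so $F^d=0$ for large $d$.

Since $Y$ is the transversal intersection of the $S_i$, the monomials of degree $d$ in
their local equations are a local basis of the $\cO_Y$ module $\cI^d/\cI^{d+1}$. In
other words, multiplication by the $s^\bn$ identifies
$\bigoplus_{|\bn|=d}\lb_{\la-\bn\tal}|_Y$ with $\cI^d\lb_\la/\cI^{d+1}\lb_\la$. Taking
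global sections we get an injective map, the initial form,
\begin{equation}\label{einitial}
F^d/F^{d+1}\longrightarrow\bigoplus_{|\bn|=d}H^0(Y,\lb_{\la-\bn\tal}).
\end{equation}
It sends a monomial $s^\bn x_\bpi$ of shape $\la$ with $|\bn|=d$ to the element
$p_\bpi$ of the summand $\bn$. By Proposition \ref{ppic} this summand is zero unless
$\la-\bn\tal\in\sum\N\theta_j$, and in that case the standard $p_\bpi$ of shape
$\la-\bn\tal$ are a basis of it. So the injective map \eqref{einitial} takes the
monomials $x\in\M_\la$ with $|v(x)|=d$ bijectively to a basis of its target. Hence it
is an isomorphism and these monomials are a basis of $F^d/F^{d+1}$. As this holds for
all $d$, 1) follows.

2) Write $x=s^\bn x_\bpi$ and expand $x_\bpi=\sum_{w\in\M}b_ww$ by 1). The monomials
$s^\bn w$ are standard, so the expansion of $x$ is $\sum b_w\,s^\bn w$. All its terms
have order of vanishing $\geq\bn$, with equality exactly when $v(w)=0$. The $s_i$
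vanish on $Y$, so restricting the expansion of $x_\bpi$ gives
$p_\bpi=\sum_{v(w)=0}b_w\overline{w}$. This is the Littelmann relation of $\bpi$, and
\eqref{eorder} gives the inequality for its terms.

3) Let $J\subset I$ be the ideal generated by these expansions, and let
$\gm\doteq(s_1,\ldots,s_\ell)\subset\A$. Let $N\doteq J+\field\M$, a graded subspace of
$\A$ stable under multiplication by the $s_i$. By 2), the generators of $J$ reduce
modulo $\gm$ to the relations of Lemma \ref{lkostant}. So $\A/(J+\gm)=\tA(Y)$, which is
spanned by standard monomials; that is, $\A=N+\gm$. Multiplying by the $s^\bn$ with
$|\bn|=d$ we find $\gm^d\subset N+\gm^{d+1}$, hence $\A=N+\gm^d$ for all $d$. Dominant
weights have non negative height, so by \eqref{eheight} the shape of a monomial in
$\gm^d$ has height at least $2d$. Thus a fixed graded piece of $\gm^d$ is zero for
large $d$, and $\A=N$. Since $I\cap\field\M=0$ by 1), we conclude that $I=J$.
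\end{proof}

The map \eqref{einitial} also gives the compatibility with orbit closures (Corollary
3.4 in \cite{CM}), the special fiber of the degeneration of $A(X)$ (Theorem 3.5 in
\cite{CM}) and the decomposition of De Concini and Procesi (Theorem 8.3 in \cite{CP}).

\begin{corollary}
Let $\la\in\Pic(X)$.\\
\emph{1)} Let $Z=\bigcap_{i\in\Gamma}S_i$, with $\Gamma\subset\{1,\ldots,\ell\}$, be a
$G$ orbit closure. The monomials $s^\bn x_\bpi\in\M_\la$ with $n_i=0$ for all
$i\in\Gamma$ restrict to a basis of $H^0(Z,\lb_\la)$.\\
\emph{2)} The graded ring associated with the powers of the ideal
$(s_1,\ldots,s_\ell)$ of $A(X)$ is $\tA(Y)\otimes\field[s_1,\ldots,s_\ell]$.\\
\emph{3)} $H^0(X,\lb_\la)\simeq\bigoplus V_{\la-\bn\tal}^*$, where $\bn$ runs over the
elements of $\N^\ell$ such that $\la-\bn\tal$ is dominant.
\end{corollary}

\begin{proof}
In the irreducible smooth projective variety $Z$, the orbit $Y$ is the transversal
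intersection of the divisors $S_i\cap Z$ with $i\notin\Gamma$. So the first part of
the proof of Theorem \ref{tsmt} applies to $Z$ and gives 1). On $X$, that proof shows
that $F^d$ is spanned by the $x\in\M_\la$ with $|v(x)|\geq d$. Hence $F^d$ is the part
of degree $\la$ of $(s_1,\ldots,s_\ell)^d$. The isomorphisms \eqref{einitial} are
compatible with products and with the action of $\cG$, which gives 2) and, by complete
reducibility, 3).
\end{proof}

We end with a remark on the ground field. Characteristic zero was used to prove
Proposition \ref{ppic} and Lemma \ref{lkostant}, but not in deducing Theorem
\ref{tsmt} from them. In positive characteristic those two statements need other
arguments (see \cite{CS} and \cite{KR}), which we have not tried to shorten.

\end{document}
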